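\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[Random length-spectrum rigidity from four lengths]{Random length-spectrum rigidity from four translation lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cvn}{\mathrm{cv}_N}

\begin{document}

\begin{abstract}
Kapovich proved that the translation lengths along almost every trajectory of the non-backtracking simple random walk on a free group $F_N$ determine a point of the unprojectivized Outer space $\cvn$. We give a short elementary proof. It rests on an exact formula which, for all $T\in\cvn$ and $p,g\in F_N$, expresses $\|g\|_T$ in terms of the translation lengths of $p$, $pg$, $pg^2$ and $pg^3$. The formula is proved by comparing the first and last edges of two loops in a graph.
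\end{abstract}

\maketitle

\section{Introduction}

Marked length spectrum rigidity is the principle that a negatively curved space can be recovered from the lengths of its closed geodesics, indexed by their free homotopy classes. It was established for closed surfaces by Otal~\cite{Otal} and Croke~\cite{Cr}, and for a large class of group actions on $\mathbb R$-trees by Culler and Morgan~\cite{CM}. In particular, a point $T$ of the Culler--Vogtmann Outer space $\cvn$~\cite{CV} of the free group $F_N$, $N\ge 2$, is determined by its translation length function $\|\cdot\|_T:F_N\to\mathbb R$.

A set $R\subseteq F_N$ is called \emph{spectrally rigid} if the restriction of $\|\cdot\|_T$ to $R$ already determines $T\in\cvn$. No finite set has this property, by results of Smillie and Vogtmann~\cite{SV} and of Cohen, Lustig and Steiner~\cite{CLS}. Infinite examples include the set of primitive elements~\cite{CFKM} and all sets of conjugacy classes whose density decays slowly enough~\cite{Ca2}. The study of sparse examples began with the following theorem of Kapovich~\cite{Ka}. A trajectory of the non-backtracking simple random walk with respect to a free basis $A$ is an infinite reduced word $\xi=x_1x_2\dots$ in $A^{\pm1}$, and $\xi(n)=x_1\cdots x_n\in F_N$ is its position at time $n$.

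\begin{thm}[Kapovich]\label{main}
Fix $N\ge2$ and a free basis $A$ of $F_N$. Almost every trajectory $\xi$ of the non-backtracking simple random walk with respect to $A$ is such that all of the sets
\[
\{\xi(n): n\ge n_0\},\qquad n_0\ge 1,
\]
are spectrally rigid.
\end{thm}

The proof in~\cite{Ka} shows that the counting currents of the $\xi(n)$ span a dense subspace of the space of signed geodesic currents, and then uses a continuous extension of the intersection form to that space. Cantrell~\cite{Ca1} later found an approach without currents, based on the coarse geometry of hyperbolic metrics and on Cannon codings. It gives considerably more general results, covering negatively curved manifolds and small actions on $\mathbb R$-trees, which we do not treat here.

We deduce Theorem~\ref{main} from a single identity. For $T\in\cvn$ and arbitrary $p,g\in F_N$,
\begin{equation}\label{eq:four}
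\|g\|_T=
\begin{cases}
\|pg^3\|_T-\|pg^2\|_T & \text{if } \|pg\|_T\le\|pg^2\|_T,\\[2pt]
\|p\|_T-\|pg\|_T & \text{otherwise.}
\end{cases}
\tag{$*$}
\end{equation}
So a single occurrence of $g^3$ in $\xi$ reveals $\|g\|_T$ for every $T$, regardless of the prefix $p$ that precedes it. The identity is exact and does not refer to the basis $A$. We therefore never have to compare $T$ with the Cayley graph of $F_N$ or to control an error term, and we need neither currents nor bounded cancellation nor any other quasi-isometry estimate. Besides the description of $\cvn$ by metric graphs, the only result we quote is the classical one mentioned above, that the full length function determines $T$. It is used in the same way in~\cite{Ka}.

\begin{rem}\label{rem:credit}
Two ingredients of the argument are not new. The idea of finding a repeated block in $\xi$ and subtracting the contributions of prefixes that differ by that block is Kapovich's~\cite{Ka}, who applies it to currents and passes to a limit over longer and longer blocks. Lemma~\ref{lem:key} below is a consequence of the standard formulas for the translation length of a product of two hyperbolic isometries of a tree, which appear among the Culler--Morgan axioms for length functions; see \cite[Section~1]{CM} and \cite[Section~4]{KLSS}. We prove it from scratch. The contribution of this note is the observation that this lemma yields \eqref{eq:four}, and that \eqref{eq:four} is enough for Theorem~\ref{main}.
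\end{rem}

\section{Outer space and reduced loops}\label{sect:background}

\subsection{Outer space}
A point of $\cvn$ is an $\mathbb R$-tree $T$ with a minimal, free and discrete isometric action of $F_N$, taken up to equivariant isometry. The \emph{translation length} of $g\in F_N$ is $\|g\|_T=\min_{z\in T}d_T(z,gz)$. It depends only on the conjugacy class of $g$.

\begin{prop}[\cite{CM}]\label{prop:CM}
If $T_1,T_2\in\cvn$ and $\|g\|_{T_1}=\|g\|_{T_2}$ for all $g\in F_N$, then $T_1=T_2$.
\end{prop}

\subsection{Loops}
Each $T\in\cvn$ is the universal cover of a finite graph $\Gamma$ with positive edge lengths, with $F_N$ acting through a \emph{marking}, that is, an isomorphism $F_N\to\pi_1(\Gamma,x)$ for some vertex $x$. Edges are oriented, and $e^{-1}\ne e$ is the reverse of $e$. An edge-path is \emph{reduced} if it has no subpath $ee^{-1}$. Every $g\in F_N$ is represented by a unique reduced loop at $x$.

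For a nonempty edge-path $\gamma$, write $\mathcal L(\gamma)>0$ for its length and $\iota(\gamma)$ for its first edge. A nonempty loop $\gamma$ is \emph{cyclically reduced} if it is reduced and $\iota(\gamma)\ne\iota(\gamma^{-1})$. Thus, for nonempty reduced loops $\gamma,\delta$ at $x$,
\begin{equation}\label{eq:concat}
\delta\gamma \text{ is cyclically reduced}\iff
\iota(\gamma)\ne\iota(\delta^{-1})\ \text{ and }\ \iota(\delta)\ne\iota(\gamma^{-1}).
\end{equation}
If a loop $\gamma$ represents $g$, then $\|g\|_T\le\mathcal L(\gamma)$. Equality holds when $\gamma$ is cyclically reduced, since $\cdots\gamma\gamma\gamma\cdots$ then lifts to the axis of $g$.

We can \emph{slide the base vertex} along any edge $e$ starting at $x$, replacing each loop $\gamma$ by the reduced form of $e^{-1}\gamma e$. The resulting marking defines the same point $T\in\cvn$.

\section{Subwords of a random ray}

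\begin{conv}
Fix $N\ge2$ and a free basis $A$ of $F_N$. In the random word $\xi=x_1x_2\dots$, the letter $x_1$ is uniform in $A^{\pm1}$ and, given $x_1,\dots,x_n$, the letter $x_{n+1}$ is uniform in $A^{\pm1}\setminus\{x_n^{-1}\}$.
\end{conv}

The next fact is standard.

\begin{lem}\label{lem:words}
Almost surely, for every nonempty reduced word $v$ and every $n_0\ge1$, there is $n\ge n_0$ such that $x_{n+1}x_{n+2}\dots$ begins with $v$.
\end{lem}

\begin{proof}
There are countably many pairs $(v,n_0)$, so we may fix one. Let $m$ be the length of $v$, and cut $x_{n_0+1}x_{n_0+2}\dots$ into blocks of $m+1$ letters. Whatever precedes a given block, some letter $y$ cancels neither with the preceding letter nor with the first letter of $v$, and the block equals $yv$ with conditional probability $c=(2N-1)^{-m-1}$. Hence the probability that none of the first $k$ blocks ends with $v$ is at most $(1-c)^k$, which tends to $0$.
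\end{proof}

\section{The four-length identity}

In this section we fix $T\in\cvn$ and write $\|\cdot\|$ for $\|\cdot\|_T$.

\begin{lem}\label{lem:key}
If $g,h\in F_N$ and $\|hg^{-1}\|\le\|h\|$, then $\|hg\|=\|h\|+\|g\|$.
\end{lem}

\begin{proof}
The conclusion is trivial if $g=1$ or $h=1$. Otherwise, let $\gamma$ and $\delta$ be the nonempty reduced loops representing $g$ and $h$. After a sequence of slides of the base vertex, we may assume that their total number of edges is as small as possible. Then no three of the four edges
\[
\iota(\gamma),\quad \iota(\delta),\quad \iota(\gamma^{-1}),\quad \iota(\delta^{-1})
\]
coincide. Indeed, if three were equal to $e$, then one of $\gamma,\delta$ would have the form $e\beta e^{-1}$, and the other would begin with $e$ or end with $e^{-1}$. Sliding along $e$ would remove two edges from the former without increasing the number of edges of the latter.

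The loop $\delta\gamma^{-1}$ is not cyclically reduced, since otherwise $\|hg^{-1}\|=\mathcal L(\delta)+\mathcal L(\gamma)>\|h\|$. By \eqref{eq:concat}, this means that $\iota(\gamma)=\iota(\delta)$ or $\iota(\gamma^{-1})=\iota(\delta^{-1})$. As no three of the four edges coincide, in either case
\[
\{\iota(\gamma),\iota(\delta)\}\cap\{\iota(\gamma^{-1}),\iota(\delta^{-1})\}=\emptyset .
\]
So $\gamma$, $\delta$ and $\delta\gamma$ are all cyclically reduced, and $\|hg\|=\mathcal L(\delta)+\mathcal L(\gamma)=\|h\|+\|g\|$.
\end{proof}

\begin{cor}\label{cor:four}
The identity \eqref{eq:four} holds for all $p,g\in F_N$.
\end{cor}

\begin{proof}
If $\|pg\|\le\|pg^2\|$, then Lemma~\ref{lem:key} with $h=pg^2$ gives $\|pg^3\|=\|pg^2\|+\|g\|$. Otherwise, Lemma~\ref{lem:key} with $h=pg$ and with $g^{-1}$ in place of $g$ gives $\|p\|=\|pg\|+\|g\|$.
\end{proof}

\section{Rigidity of random rays}

\begin{proof}[Proof of Theorem~\ref{main}]
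Let $\xi$ satisfy the conclusion of Lemma~\ref{lem:words}, let $n_0\ge1$, and let $T_1,T_2\in\cvn$ have length functions that agree on $R=\{\xi(n):n\ge n_0\}$.

Let $g$ be a nonempty cyclically reduced word in $A^{\pm1}$. The word $g^3$ is reduced, so it occurs in $\xi$ immediately after some prefix $p=\xi(n)$ with $n\ge n_0$. Then $p,pg,pg^2,pg^3\in R$, and \eqref{eq:four} gives $\|g\|_{T_1}=\|g\|_{T_2}$. Every nontrivial element of $F_N$ is conjugate to such a $g$. Hence the two length functions agree on $F_N$, and $T_1=T_2$ by Proposition~\ref{prop:CM}.
\end{proof}

\begin{rem}
The same proof shows that $R\subseteq F_N$ is spectrally rigid whenever each nontrivial conjugacy class contains an element $g$ such that $p,pg,pg^2,pg^3\in R$ for some $p\in F_N$.

The three lengths $\|p\|_T,\|pg\|_T,\|pg^2\|_T$ alone do not determine $\|g\|_T$. Take distinct $a,b\in A$, and form $\Gamma$ by joining a loop of length $t$ labelled $a$, through an edge of length $s$, to a wedge of unit loops labelled by $A\setminus\{a\}$. For $g=a$ and $p=ba^{-1}$ we have $\|p\|_T=\|pg^2\|_T=1+t+2s$ and $\|pg\|_T=1$. These values stay fixed when $t=\|g\|_T$ varies with $t+2s$ held constant.
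\end{rem}

\end{document}
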